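# Exact shortcuts and minimal work for a run-and-tumble particle in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A run-and-tumble particle in a harmonic trap can be driven by changing the stiffness and the tumbling rate. For transitions between its stationary states, the available protocols and work estimates are perturbative in the inverse duration. We solve the problem at any duration, with no closure or ansatz. A mapping onto the inverse spectral problem of a vibrating string shows that the instantaneous state records the whole history of the driving. This yields all exact shortcuts, and shows that none exists between states of different shape. Such states can still be connected with arbitrary accuracy, but only by compressing the distribution almost to a point on the way. We obtain in closed form the minimal work at vanishing error, the protocols that approach it, and the speed limit for confining traps. At long times the minimal work decreases linearly, at the rate $v_0^2/16\mu$, where $v_0$ is the propulsion speed and $\mu$ the mobility. This rate is also reached with bounded controls.

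## I. Introduction

Confined self-propelled particles settle into steady states that are not of Boltzmann type [1]. Since their motility can be tuned from outside, one may ask how to move them from one such state to another in a given time, and at what energetic price. For a passive colloid in a harmonic trap both questions have exact answers [2,3], because the distribution stays Gaussian and only its width has to be steered.

Active systems have been approached in several ways. When the task involves only low-order moments, exact protocols are known for moving traps [4], for modulated self-propulsion [5] and for modulated noise color [6]. Other works expand around slow driving [7] or weak activity [8], or optimize several parameters numerically [9]. Exact control of a full non-Gaussian distribution has been achieved for active Brownian particles [10] and for run-and-tumble particles (RTPs) [11]. Both solutions use an ansatz in which the ratio of reorientation rate to stiffness is the same in the two end states. The work is minimized only within that ansatz, and Ref. [11] asks for the unrestricted optimum.

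The closest work to ours is by Baldovin and Manacorda [12]. They allowed this ratio to change, for an athermal RTP controlled through its stiffness and tumbling rate. They rewrote the dynamics as an infinite hierarchy and proposed a recursive construction of exact shortcuts, leaving its convergence open. By closing the hierarchy at long duration $t_f$, they obtained approximate shortcuts and Euler–Lagrange protocols for the work. The latter match the end states up to errors of order $1/t_f$.

Here we solve their problem for every $t_f$. We classify the exact shortcuts, and find that the ratio of tumbling rate to stiffness cannot be changed exactly in finite time. We then determine the least work needed to reach an arbitrary stationary target with vanishing error, over all protocols. The solution has no counterpart in the slow expansion, and at long times it lowers the work by an amount proportional to $t_f$. The main external tool is Krein's uniqueness theorem for strings [13–15].

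Section II defines the model, and Section III maps it onto a string. Exact and approximate shortcuts are characterized in Section IV. The work is minimized in Section V, and Section VI concludes. Three appendices contain the longer proofs.

## II. Model

We use the setting of Ref. [12], with units in which the propulsion speed $v_0$ and the mobility $\mu$ equal one. The position obeys

$$\dot x=-\kappa(t)\,x+\sigma(t),\tag{1}$$

and the orientation $\sigma=\pm1$ flips at rate $\alpha(t)/2$. The *state* is the joint law of $(x,\sigma)$. It is specified by the density $\rho=P_++P_-$ and the magnetization $m=P_+-P_-$. For constant $\kappa,\alpha>0$, the stationary state is supported on $|x|<1/\kappa$ and reads [16]

$$\rho_s\propto(1-\kappa^2x^2)^\beta,\qquad m_s=\kappa x\rho_s,\qquad \beta=\frac{\alpha}{2\kappa}-1 .\tag{2}$$

We call $\beta>-1$ the *shape* of the state.

A *protocol* is a pair of bounded, piecewise smooth functions $\kappa(t)$ and $\alpha(t)\ge0$ on $[0,t_f]$. Jumps are allowed. The stiffness may be negative unless we state otherwise. For $t<0$ the controls equal $(\kappa_i,\alpha_i)$ and the particle is stationary. At $t_f$ they are set to $(\kappa_f,\alpha_f)$, whose stationary state is the *target*.

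At all times $|x|\le L(t)$, where the frontier $L$ solves

$$\dot L=1-\kappa L,\qquad L(t\le0)=1/\kappa_i .\tag{3}$$

We also need the width $\ell=\langle x^2\rangle^{1/2}$ and the correlation $r=\langle\sigma x\rangle/\ell$. Equation (1) gives

$$\frac{d\langle x^2\rangle}{dt}=2\langle\sigma x\rangle-2\kappa\langle x^2\rangle,\qquad \frac{d\langle\sigma x\rangle}{dt}=1-(\kappa+\alpha)\langle\sigma x\rangle ,$$

or equivalently

$$\dot\ell=r-\kappa\ell,\qquad \dot r=\frac{1-r^2}{\ell}-\alpha r .\tag{4}$$

Along any protocol $\ell>0$ and $0<r<1$. In a stationary state, with $E$ the mean potential energy,

$$r=\frac1{\sqrt{2\beta+3}},\qquad \ell=\frac r\kappa,\qquad E=\frac{\kappa\ell^2}{2}=\frac{r\ell}{2}.\tag{5}$$

Subscripts $i$ and $f$ denote these values in the initial and target states. Note that $r_i=r_f$ if and only if $\beta_i=\beta_f$.

The cost is the mean work $\mathcal W=\frac12\int\langle x^2\rangle\,d\kappa$, jumps included. As in the passive case [2], we integrate by parts and eliminate $\kappa$, here through Eq. (4):

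$$\mathcal W=\frac{\kappa_f\,\ell(t_f)^2}{2}-E_i+\int_0^{t_f}\big(\dot\ell^2-r\dot\ell\big)\,dt .\tag{6}$$

The cost involves only two moments. The difficulty is that the target constrains all of them.

## III. The dynamics as a vibrating string

For $t\le t_f$ define

$$K(t)=e^{-\int_t^{t_f}\kappa},\qquad A(t)=e^{-\int_t^{t_f}\alpha},\qquad X=Kx .$$

Then $\dot X=K\sigma$ and $X(t_f)=x(t_f)$. Moreover $|X|\le KL$, which vanishes as $t\to-\infty$. For $q>0$, the averages $\Phi=\langle\cosh qX\rangle$ and $\Psi=\langle\sigma\sinh qX\rangle$ satisfy

$$\dot\Phi=qK\Psi,\qquad \dot\Psi=qK\Phi-\alpha\Psi .\tag{7}$$

We introduce a coordinate that runs backwards in time, and a mass density along it:

$$\xi(t)=\int_t^{t_f}\frac KA\,dt',\qquad \omega(\xi(t))=A(t)^2 .\tag{8}$$

If $\xi_\infty=\xi(-\infty)$ is finite, we set $\omega=0$ beyond it. The function $\omega$ is continuous and nonincreasing, with $\omega(0)=1$. With primes denoting $d/d\xi$, Eq. (7) becomes

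$$\Phi'=-qA\Psi,\qquad \Phi''=q^2\omega\,\Phi .\tag{9}$$

This is the equation of a string with density $\omega$. Since $\Phi\to1$ and $\Phi'\to0$ as $\xi\to\xi_\infty$, we can continue $\Phi$ by the constant 1 when $\xi_\infty$ is finite. It is then a bounded solution on $[0,\infty)$.

Let $\varphi$ solve $\varphi''=q^2\omega\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=0$. The *characteristic function* of the string is

$$H_\omega(q)=\int_0^\infty\frac{d\xi}{\varphi(\xi)^2}.$$

The Wronskian of $\Phi$ and $\varphi$ is constant, so $(\Phi/\varphi)'=\Phi'(0)/\varphi^2$. Since $\varphi$ grows at least linearly, $\Phi/\varphi\to0$ at infinity. Integration gives $H_\omega=-\Phi(0)/\Phi'(0)$, that is,

$$H_\omega(q)=\frac{\langle\cosh qx\rangle}{q\,\langle\sigma\sinh qx\rangle}\bigg|_{t=t_f}.\tag{10}$$

The final state therefore determines $H_\omega$. We combine this with the following case of Krein's theorem [13–15].

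*If two bounded nonnegative densities on $[0,\infty)$, neither of which vanishes almost everywhere, have the same $H_\omega(q)$ for all $q>0$, then they coincide almost everywhere.*

Thus the final state determines $\omega$. To translate this into a statement about the controls, define the reduced time $\theta(t)=\int_t^{t_f}dt'/L$, which ranges over $[0,\infty)$. Equation (3) gives $d(KL)/dt=K$, whence

$$L(t_f)\,e^{-\theta}=KL=\int_\xi^\infty\sqrt{\omega}\,d\xi' .$$

So $\omega$ fixes $L(t_f)$ and $\theta(\xi)$. It then fixes $A$ as a function of $\theta$, and hence $\alpha L=-d\ln A/d\theta$.

Conversely, $y=x/L$ obeys $\dot y=(\sigma-y)/L$. Therefore $x(t_f)=L(t_f)\int_0^\infty e^{-\theta}\sigma\,d\theta$, where $\sigma$ flips at rate $\alpha L/2$ per unit $\theta$. We have proved the following memory property.

*Two protocols, each started from a stationary state, produce the same final state if and only if they have the same $L(t_f)$ and the same product $\alpha L$ for almost every reduced time $\theta\in(0,\infty)$.*

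The correlation $r$ can also be read from the string. Set $M=A\langle\sigma X\rangle$ and $N=\langle X^2\rangle$. The moment equations give

$$M'=-\omega,\qquad N'=-2M,\qquad r=\frac{M}{\sqrt{\omega N}},\qquad \int_t^{t_f}\frac r\ell\,dt'=\frac12\ln\frac{N(0)}{N(\xi(t))}.\tag{11}$$

Here $M(0)$ and $N(0)$ are the final values of $\langle\sigma x\rangle$ and $\langle x^2\rangle$, and $N\to0$ as $\xi\to\xi_\infty$.

## IV. Shortcuts

### A. Exact shortcuts

The target is the final state of a constant protocol, for which $\alpha L=2(1+\beta_f)$. By the memory property, an exact shortcut must have this value of $\alpha L$ throughout its past. That past includes $t<0$, where $\alpha L=2(1+\beta_i)$. This gives a complete classification.

*An exact shortcut exists if and only if $\beta_i=\beta_f=\beta$. In that case the exact shortcuts are precisely the protocols*

$$\kappa=\frac{1-\dot L}{L},\qquad \alpha=\frac{2(1+\beta)}{L},\tag{12}$$

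*where $L(t)>0$ is any continuous, piecewise smooth function joining $1/\kappa_i$ to $1/\kappa_f$.*

These protocols dilate the distribution at fixed shape. They are an instance of scale-invariant driving [17], closely related to the solutions of Refs. [10,11]. The new statement is that there are no others. In particular, the recursive scheme of Ref. [12] cannot converge to an exact shortcut with bounded controls when $\beta_i\ne\beta_f$.

The impossibility of changing $\beta$ also has an elementary proof, which applies even if only $\rho$ is prescribed. Equations (1) and (3) imply

$$L(t_f)-x(t_f)=K(0)\,[L(0)-x(0)]+\int_0^{t_f}K\,(1-\sigma)\,dt .$$

Both terms are nonnegative. To end within $\epsilon$ of the frontier, a particle must therefore start within $\epsilon/K(0)$ of it. This is also sufficient if it starts with $\sigma=+1$ and never flips. For small $\epsilon$, that happens with conditional probability at least $\frac12\exp(-\frac12\int_0^{t_f}\alpha\,dt)$. Hence the final probability of being within $\epsilon$ of the frontier lies between two positive multiples of $\epsilon^{1+\beta_i}$. The edge exponent is conserved.

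The obstruction for the full state survives two natural extensions. Thermal noise adds an independent centered Gaussian variable to $x$, and its contribution cancels in the ratio (10). A controllable speed $v(t)$, bounded and bounded away from zero, is removed by the time change $dt'=v\,dt$, which preserves $\alpha/\kappa$. In both cases an exact shortcut still requires $\alpha_i/\kappa_i=\alpha_f/\kappa_f$. The restriction made in Ref. [11] is thus unavoidable.

### B. Asymptotic shortcuts

A practical protocol only needs to come close to the target. We call *asymptotic shortcut* a sequence of protocols, all with the same duration $t_f$ and the same initial state, whose final states converge in distribution to the target. The controls need not be bounded uniformly along the sequence.

The memory property is stable in this limit. In Appendix A we prove the following statement.

*Along any asymptotic shortcut, $\ell_n(t_f)\to\ell_f$. Moreover, there are times $t_n<t_f$, possibly negative, such that*

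$$\eta_n\equiv\sup_{t_n\le t\le t_f}|r_n(t)-r_f|\to0,\qquad \int_{t_n}^{t_f}\frac{dt}{\ell_n}\to\infty .\tag{13}$$

After passing to a subsequence, one of two cases occurs.

**(a)** $t_n\le0$ for all $n$. Then $r_n\to r_f$ uniformly on $[0,t_f]$. Since $r_n(0)=r_i$, this requires $\beta_i=\beta_f$.

**(b)** $t_n>0$ for all $n$. The integral in Eq. (13) then diverges over intervals shorter than $t_f$, so the minimum of $\ell_n$ on $[t_n,t_f]$ tends to zero. The distribution *collapses*, and afterwards expands with $r_n$ uniformly close to $r_f$.

A change of shape with vanishing error therefore forces a collapse. If the stiffness is capped, $\kappa\le\kappa_{\max}$ with $\kappa_{\max}>0$, Eq. (4) gives $\ell\ge\ell_ie^{-\kappa_{\max}t_f}$, which excludes case (b). For $\beta_i\neq\beta_f$, the reachable states then stay at a positive distance from the target, however the tumbling rate is chosen.

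## V. Optimal protocols

Let $\mathcal W_*$ be the infimum of $\liminf_n\mathcal W_n$ over all asymptotic shortcuts. It is the limit of the least work as the tolerance on the final state goes to zero.

### A. Arbitrary protocol duration

We first consider exact shortcuts. Along Eq. (12) the correlation $r$ is constant and $\ell=rL$. By Eq. (6) and the Cauchy–Schwarz inequality, the work is smallest when $L$ is linear in time. Its value is

$$\mathcal W_s=\frac{(\ell_f-\ell_i)^2}{t_f}+E_i-E_f .\tag{14}$$

For general protocols we need two inequalities. The first is that, for every $u\ge1/4$,

$$\dot\ell^2-r\dot\ell\ \ge\ -2u\dot\ell-u^2 .\tag{15}$$

Indeed, the difference between the two sides can be written as $(\dot\ell+u)^2-r\dot\ell$, which is nonnegative if $\dot\ell\le0$. It can also be written as $(\dot\ell-u)^2+(4u-r)\dot\ell$, which is nonnegative if $\dot\ell\ge0$.

Suppose that the width decreases by a net amount $d>0$ in a time $t$. Integrating Eq. (15) and choosing the best $u$ gives

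$$\int(\dot\ell^2-r\dot\ell)\,dt'\ \ge\ G(d,t)\equiv\max_{u\ge1/4}\,(2ud-u^2t)=\begin{cases}d^2/t,& t\le4d,\\[2pt] d/2-t/16,& t\ge4d.\end{cases}\tag{16}$$

The second inequality concerns an interval of length $\tau\le t_f$ on which $|r-r_f|\le\eta<1$ and the width changes by $\Delta$. Using $|\dot\ell|\le\dot\ell^2+1/4$ and the Cauchy–Schwarz inequality,

$$\int(\dot\ell^2-r\dot\ell)\,dt\ \ge\ (1-\eta)\frac{\Delta^2}{\tau}-r_f\Delta-\frac{\eta t_f}{4}.\tag{17}$$

Now take any asymptotic shortcut. Pass to a subsequence that realizes $\liminf\mathcal W_n$ and falls under case (a) or case (b). The boundary terms in Eq. (6) tend to $E_f-E_i$.

In case (a), Eq. (17) applies to the whole protocol and gives $\liminf\mathcal W_n\ge\mathcal W_s$.

In case (b), let $t_f-\tau_n$ be a time at which $\ell_n$ takes its minimum on $[t_n,t_f]$. We may assume that $\tau_n\to\tau\in[0,t_f]$. We apply Eq. (16) before that time and Eq. (17) after it. Since $r_f\ell_f=2E_f$, we find

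$$\liminf\mathcal W_n\ \ge\ F(\tau)\equiv G(\ell_i,t_f-\tau)+\frac{\ell_f^2}{\tau}-E_i-E_f .\tag{18}$$

If $\tau=0$ or $\tau=t_f$, the same estimates show that the work diverges to $+\infty$.

The bound (18) is sharp. For every $\tau\in(0,t_f)$, Appendix B constructs an asymptotic shortcut whose work tends to $F(\tau)$. It remains to minimize over $\tau$. The function $F$ is strictly convex, with

$$F'(\tau)=\max\Big(\frac14,\frac{\ell_i}{t_f-\tau}\Big)^2-\frac{\ell_f^2}{\tau^2}.$$

Its minimum is at $\tau=\ell_f/u_*$, where

$$u_*=\max\Big(\frac14,\ \frac{\ell_i+\ell_f}{t_f}\Big).\tag{19}$$

The minimum value is

$$\mathcal W_c=-E_i-E_f+\begin{cases}\dfrac{(\ell_i+\ell_f)^2}{t_f},& t_f\le4(\ell_i+\ell_f),\\[10pt] \dfrac{\ell_i+\ell_f}{2}-\dfrac{t_f}{16},& t_f\ge4(\ell_i+\ell_f).\end{cases}\tag{20}$$

This proves our main result.

*For any two stationary states and any duration $t_f>0$,*

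$$\boxed{\ \mathcal W_*=\begin{cases}\mathcal W_c,&\beta_i\ne\beta_f,\\ \min(\mathcal W_s,\mathcal W_c),&\beta_i=\beta_f.\end{cases}\ }\tag{21}$$

The same argument solves the problem for confining traps, $\kappa\ge0$. By Eq. (4), this constraint reads $\dot\ell\le r$. Together with Eq. (13), it requires $t_f\ge1/\kappa_f-1/\kappa_i$ in case (a), and $\tau\ge\ell_f/r_f=1/\kappa_f$ in case (b). When these conditions hold, the linear protocol (12) and the protocols of Appendix B do have $\kappa\ge0$.

Equation (21) therefore remains valid for confining traps with two changes. First, $\mathcal W_s$ is replaced by $+\infty$ when $t_f<1/\kappa_f-1/\kappa_i$. Second, $\mathcal W_c$ is replaced by the infimum of $F$ over $1/\kappa_f\le\tau<t_f$, which is

$$\mathcal W_c^+=\begin{cases}\mathcal W_c,& u_*\le r_f,\\ G(\ell_i,\,t_f-1/\kappa_f)+E_f-E_i,& u_*>r_f,\ \ t_f>1/\kappa_f,\\ +\infty,& t_f\le1/\kappa_f .\end{cases}\tag{22}$$

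In particular, *a confining trap can change the shape with vanishing error and finite work if and only if $t_f>1/\kappa_f$*. This speed limit does not depend on the initial state, or on how small the change of shape is.

### B. Dependence on the protocol time

For $\beta_i=\beta_f$ the two strategies compete. The derivative of $\mathcal W_c-\mathcal W_s$ with respect to $t_f$ is $-u_*^2+(\ell_f-\ell_i)^2/t_f^2$, which is negative. The difference decreases from $+\infty$ to $-\infty$, and so vanishes at a single time $t_c$.

Below $t_c$ the exact dilation is optimal. Above $t_c$, every exact shortcut is beaten by a finite margin by protocols that miss the target by arbitrarily little. The minimal work has a kink at $t_c$, reminiscent of the finite-time transitions reported for structured environments [18]. When $r_f\ge\kappa_i/(\kappa_i+\kappa_f)$, the crossing lies on the first branch of Eq. (20), and $t_c=4/\kappa_f$.

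For different shapes, consider the example optimized in Ref. [12]: $\kappa_i=1$, $\kappa_f=1.1$, $\beta_i=0.05$ and $\beta_f=-0.05$. Here $\ell_i+\ell_f\simeq1.102$ and $E_i+E_f\simeq0.318$. At the three durations used there, Eq. (21) gives:

| $t_f$ | 2 | 4 | 8 |
|---|---|---|---|
| $\mathcal W_*$ | $0.289$ | $-0.015$ | $-0.267$ |

In all three cases $u_*<r_f$, so a confining trap suffices. For comparison, a quasi-static transformation with monotonic $\kappa$ and $\beta$ costs about $+0.015$. At short times, removing the last residual error is expensive. At longer times, the optimal transition delivers work, although the trap ends stiffer than it started.

### C. Long protocol duration with bounded controls

The linear decrease in Eq. (20) does not depend on taking the tolerance to zero, or on using large controls. Insert Eq. (15) with $u=1/4$ into Eq. (6), and minimize over $\ell(t_f)$. This shows that *every* protocol, whatever its final state, satisfies

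$$\mathcal W\ \ge\ -\frac{t_f}{16}+\frac{\ell_i}{2}-E_i-\frac1{8\kappa_f}.\tag{23}$$

For $t_f\ge4(\ell_i+\ell_f)$, the value $\mathcal W_c$ exceeds this bound by $[r_f(1-r_f)/2+1/8]/\kappa_f$, which is at most $1/(4\kappa_f)$. Abandoning the target altogether would save no more than this constant.

In the other direction, Appendix C proves the following.

*For every $p>0$ and all large $t_f$, there is a protocol with $0\le\kappa\le\kappa_f$ and $0\le\alpha\le\alpha_f$ on $(0,t_f)$ that reaches the target with a root-mean-square error $O(t_f^{-p})$ and has*

$$\mathcal W=-\frac{t_f}{16}+O(\ln t_f).\tag{24}$$

This is the regime addressed in Ref. [12], whose slow expansion gives a work of order one and an error of order $1/t_f$. For $p>1$, the protocols of Eq. (24) are more accurate, and cheaper by an amount proportional to $t_f$. The Euler–Lagrange solutions of that expansion are therefore not global minimizers at large $t_f$.

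### D. Role of the activity

Reference [12] observed that an efficient compression begins by raising the tumbling rate, and an efficient expansion by lowering it. The exact solution takes this rule to its extreme. Equality in Eq. (15) requires compression at speed $u$ with $r=0$, or expansion at speed $1/4$ with $r=1$.

For $\beta_i\ne\beta_f$, the limiting optimal protocol of Eq. (20) has three parts.

1. The distribution is compressed to a point at speed $u_*$, with very fast tumbling.
2. If $t_f>4(\ell_i+\ell_f)$, the spare time is spent on an engine cycle. The distribution expands without tumbling and is compressed again with fast tumbling, both at speed $1/4$.
3. The target is grown from the point at speed $u_*$, with its shape held fixed.

In the last part, the tumbling rate is inversely proportional to the time elapsed since the collapse. Without a trap, such rates are known to generate Beta distributions through the Euler–Poisson–Darboux equation [19].

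Engines that synchronize persistence and stiffness were proposed in Ref. [20]. For the present model, Eqs. (23) and (24) give their largest sustained power, which is $v_0^2/16\mu$ in dimensional units. This is one quarter of the familiar value $v_0^2/4\mu$ for a load that always opposes the propulsion [21].

## VI. Conclusions

We have solved the finite-time control problem for an athermal RTP in a harmonic trap. The state records the history of the reduced tumbling rate, so the only exact shortcuts are dilations at fixed shape. A change of shape with vanishing error must pass through a collapse. This reduces a constraint on the entire distribution to a constraint on two moments, and leads to the closed expressions (21) and (22) for the minimal work.

Some limitations should be kept in mind. The value $\mathcal W_c$ is an infimum, and approaching it requires a diverging peak stiffness. We have not found the optimum at fixed $t_f$ with both a capped stiffness and a finite tolerance, except for the bound (23) and the long-time result (24). As in Ref. [12], the cost excludes the energy spent on propulsion and on modulating the tumbling rate. Thermal noise preserves the obstruction to exact shortcuts, but changes the work functional. Its effect on the optimum, and the extension to higher dimensions, remain open.

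## Appendix A: Derivation of Eq. (13)

Quantities with subscript $f$ refer to the constant protocol that produces the target.

**Convergence of the characteristic functions.** By Eq. (7), the ratio $R=\Psi/(q\Phi)$ obeys

$$\dot R=K-\alpha R-q^2KR^2 .$$

Thus $d(AR)/dt\le AK=d(A\langle\sigma X\rangle)/dt$. Both $AR$ and $A\langle\sigma X\rangle$ vanish as $t\to-\infty$, so $R\le\langle\sigma X\rangle$. It follows that

$$\frac{d\ln\Phi}{dt}=q^2KR\le\frac{q^2}{2}\frac{d\langle X^2\rangle}{dt}.$$

Integrating, we obtain at time $t_f$

$$\langle\cosh qx\rangle\le e^{q^2\ell^2/2}.\tag{A1}$$

This is an analogue of Newman's Gaussian bound for ferromagnets [22].

Comparing the terms of order $q^4$ gives $\langle x^4\rangle\le3\ell^4$. The Paley–Zygmund inequality then gives $\mathrm{Prob}(x^2>\ell^2/2)\ge1/12$. A sequence that converges in distribution is tight, so $\ell_n(t_f)$ is bounded.

Equation (A1), applied with $2q$, now shows that $x^2$, $\sigma x$, $\cosh qx$ and $\sigma\sinh qx$ are uniformly integrable. Their averages converge to the target values. In particular $\ell_n(t_f)\to\ell_f$ and, by Eq. (10), $H_{\omega_n}(q)\to H_{\omega_f}(q)$ for every $q>0$.

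**Convergence of the strings.** This step is a special case of Kasahara's continuity theorem [23]. We give a direct proof, since our densities are monotone.

The $\omega_n$ are nonincreasing, with values in $[0,1]$. By Helly's theorem, every subsequence has a further subsequence that converges pointwise to a nonincreasing function $\omega_*$. The corresponding solutions satisfy

$$\varphi_n(\xi)=1+q^2\int_0^\xi(\xi-\xi')\,\omega_n(\xi')\,\varphi_n(\xi')\,d\xi' .$$

The series obtained by iterating this equation is dominated term by term by that of $\cosh q\xi$. Hence $\varphi_n\to\varphi_*$ pointwise.

If $\omega_*$ vanished almost everywhere, we would have $\varphi_*=1$. Fatou's lemma would then give $H_{\omega_n}\to\infty$, a contradiction. So there are $b,c>0$ such that $\omega_n\ge c$ on $[0,b]$ for large $n$. This implies

$$\varphi_n(\xi)\ge1+q^2bc\,\max(\xi-b,0),$$

and dominated convergence yields $H_{\omega_n}\to H_{\omega_*}$.

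Therefore $H_{\omega_*}=H_{\omega_f}$, and Krein's theorem gives $\omega_*=\omega_f$ almost everywhere. Since $\omega_*$ is monotone, $\omega_f$ is continuous, and both equal 1 at the origin, they agree everywhere. The whole sequence $\omega_n$ thus converges pointwise to $\omega_f$. Monotone functions with a continuous limit converge uniformly on compact intervals.

**Convergence of the correlation.** Fix $J>0$. Choose $\bar\xi$ below the value of $\xi_\infty$ for the target string, such that

$$\tfrac12\ln\big[N_f(0)/N_f(\bar\xi)\big]>J .$$

On $[0,\bar\xi]$, both $\omega_f$ and $N_f$ are bounded away from zero. For large $n$ we have $\omega_n(\bar\xi)>0$, so $\bar\xi$ corresponds to a finite time $t_n(J)$ of the $n$th protocol.

The initial values $M_n(0)$ and $N_n(0)$ converge by the first step. The first two relations in Eq. (11) then give $M_n\to M_f$ and $N_n\to N_f$, uniformly on $[0,\bar\xi]$. The third gives

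$$\sup_{t_n(J)\le t\le t_f}|r_n(t)-r_f|\to0 .$$

The fourth, together with $r_n<1$, gives $\int_{t_n(J)}^{t_f}dt/\ell_n>J$ for large $n$. Letting $J$ grow sufficiently slowly with $n$ proves Eq. (13).

## Appendix B: Protocols approaching $F(\tau)$

Fix $\tau\in(0,t_f)$, set $t_1=t_f-\tau$, and let $\delta>0$ be small.

**Before $t_1$.** We prescribe $\alpha(t)$ and a continuous, piecewise linear width $\ell(t)\ge\delta$. We solve the second of Eqs. (4) for $r$, and set $\kappa=(r-\dot\ell)/\ell$. This defines a protocol whose width is the prescribed one.

All compressions use $\alpha=\delta^{-2}$. During them $\dot r\le\delta^{-1}-\delta^{-2}r$, so $\int r\,dt\le\delta t_f+\delta^2$. Their contribution to the integral in Eq. (6) is therefore $\int\dot\ell^2dt+O(\delta)$. They all have $\kappa>0$.

If $t_1\le4\ell_i$, we compress linearly from $\ell_i$ to $\delta$ in the time $t_1$. The contribution tends to $\ell_i^2/t_1=G(\ell_i,t_1)$.

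If $t_1>4\ell_i$, we use four strokes.

1. Compress from $\ell_i$ to $\delta$ at speed $1/4$. This contributes $\ell_i/4+O(\delta)$.
2. Hold $\ell=\delta$ for a time $\delta$, with $\alpha=0$. This contributes nothing. When $\alpha=0$, Eq. (4) gives $d(\operatorname{artanh}r)/dt=1/\ell$, so the stroke ends with $r\ge\tanh1>1/4$.
3. Expand at speed $1/4$, with $\alpha=0$, for a time $t_e=(t_1-4\ell_i+3\delta)/2$. Here $r>1/4$, so $\kappa>0$. Also $\operatorname{artanh}r\ge4\ln(\ell/\delta)$, which gives $1-r\le2(\delta/\ell)^8$. The contribution is $-3t_e/16+O(\delta)$.
4. Compress back to $\delta$ at speed $1/4$. This contributes $t_e/16+O(\delta)$.

The durations add up to $t_1$. The total contribution tends to $\ell_i/2-t_1/16=G(\ell_i,t_1)$.

**After $t_1$.** Let $w=(\ell_f-\delta)/\tau$ and $\bar\ell(t)=\delta+w(t-t_1)$. We apply the controls

$$\kappa=\frac{r_f-w}{\bar\ell},\qquad \alpha=\frac{1-r_f^2}{r_f\,\bar\ell}.\tag{B1}$$

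They have $\kappa\ge0$ whenever $\tau\ge1/\kappa_f$. They are of the form (12), with frontier $\bar\ell/r_f$ and shape $\beta_f$.

Consider a reference particle $\bar x$, prepared at $t_1$ in the stationary state of shape $\beta_f$ and width $\delta$. Under the controls (B1) it keeps its shape, has width $\bar\ell(t)$, and ends exactly in the target.

The orientations of both particles are unbiased. We can therefore couple them so that they have the same orientation at $t_1$ and the same flips afterwards. Their separation is then multiplied by

$$\exp\Big(-\int_{t_1}^t\kappa\,dt'\Big)=(\bar\ell/\delta)^{1-r_f/w}.$$

Its root-mean-square value at $t_1$ is at most $2\delta$, so

$$\big\langle(x-\bar x)^2\big\rangle^{1/2}\le2\bar\ell\,(\delta/\bar\ell)^{r_f/w}.\tag{B2}$$

At $t=t_f$ the right-hand side vanishes as $\delta\to0$. The protocols thus form an asymptotic shortcut.

During this stage, the integrand of Eq. (6) equals

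$$\kappa^2\langle x^2\rangle-\kappa\langle\sigma x\rangle=(r_f-w)^2\,\frac{\langle x^2\rangle}{\bar\ell^2}-(r_f-w)\,\frac{\langle\sigma x\rangle}{\bar\ell}.$$

By Eq. (B2) it is bounded uniformly in $\delta$. For every $t>t_1$ it tends to $(\ell_f/\tau)^2-r_f\ell_f/\tau$. By dominated convergence, its integral tends to $\ell_f^2/\tau-2E_f$. Adding the contribution before $t_1$ and the boundary terms gives $\mathcal W\to F(\tau)$.

## Appendix C: Derivation of Eq. (24)

The protocol has four stages. Constants in the estimates may depend on $p$ and on the end states, but not on $t_f$.

1. Set $\kappa=\alpha=0$. Then $x(t)=x(0)+\sigma t$, so $\ell\to\infty$ and $r\to1$. Stop at a fixed time $t_0$ at which $r\ge1/4$ and $\ell_0\equiv\ell(t_0)\ge5/(4\kappa_f)$. The contribution to the integral in Eq. (6) is zero.

2. Keep $\alpha=0$ and expand at speed $1/4$ for a time $t_e$. The stiffness $\kappa=(r-1/4)/\ell$ lies in $[0,\kappa_f]$. As in Appendix B, $1-r\le2(\ell_0/\ell)^8$. The contribution is $-3t_e/16+O(1)$.

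3. Set $\alpha=\alpha_f$ and compress back to $\ell_0$ at speed $1/4$. The stiffness $\kappa=(r+1/4)/\ell$ again lies in $[0,\kappa_f]$. Integrating the second of Eqs. (4) gives
$$\alpha_f\int r\,dt\le1+\int\frac{dt}{\ell}=1+4\ln\Big(1+\frac{t_e}{4\ell_0}\Big).$$
The contribution is $t_e/16+O(\ln t_f)$.

4. Hold the controls at $(\kappa_f,\alpha_f)$ for a time $t_r=(p/\kappa_f)\ln t_f$. Couple the particle to a stationary one with the same orientation history. Their final root-mean-square separation is at most $(\ell_0+\ell_f)e^{-\kappa_ft_r}=(\ell_0+\ell_f)\,t_f^{-p}$. The contribution is $-\kappa_f[\ell(t_f)^2-\ell_0^2]/2=O(1)$.

Choose $2t_e=t_f-t_0-t_r$. The total work is then $-t_e/8+O(\ln t_f)=-t_f/16+O(\ln t_f)$, as claimed.
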